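\documentclass[10pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teoInt}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lie nilpotency indices and unit groups of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lower and upper Lie nilpotency indices of a group ring over a commutative ring always agree. For fields of characteristic $p>3$ this is a 1992 theorem of Bhandari and Passi, which left the primes $2$ and $3$ open. We deduce a formula, valid for all primes, for the nilpotency class of the unit group of the modular group algebra of a finite $p$-group. We also identify the Lie dimension subgroups, and we prove the equality of the two indices for restricted enveloping algebras in every positive characteristic.
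\end{abstract}

\maketitle

\section{Introduction}

An associative algebra $A$ is a Lie algebra under $[a,b]=ab-ba$, and there are two standard ways to measure its distance from commutativity. Put $\Lambda_1=A$ and $\Lambda_{n+1}=[\Lambda_n,A]$. The {\sl lower Lie power} $A^{[n]}$ is the associative ideal generated by $\Lambda_n$. The {\sl upper Lie powers} are defined by letting $A^{(1)}=A$ and letting $A^{(n+1)}$ be the ideal generated by $[A^{(n)},A]$. The {\sl Lie nilpotency indices} are
$$t_L(A)=\inf\{n\mid A^{[n]}=0\},\qquad t^L(A)=\inf\{n\mid A^{(n)}=0\}.$$
Clearly $t_L(A)\leq t^L(A)$. The gap can be infinite: the Grassmann algebra of infinite rank has $t_L=3$ and $t^L=\infty$ in characteristic different from $2$.

For a group algebra $FG$, Passi, Passman and Sehgal \cite{PPS} determined when the indices are finite. The two indices play different roles. The upper one can be computed from the group by a version of Jennings' theory \cite{PS,Passi}. The lower one is harder to reach, but by a theorem of Du \cite{Du} it gives the nilpotency class of the unit group when $G$ is a finite $p$-group and $F$ has characteristic $p$.

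Bhandari and Passi \cite{BP} proved that $t_L(FG)=t^L(FG)$ if $p>3$. Whether this also holds for $p=2$ and $p=3$ has been a standing question since then. To our knowledge, it had been answered only in special cases, for instance when the upper index is maximal or almost maximal \cite{BS,BJS}, and for some families with restricted commutator subgroup \cite{BK}. We answer it in general.

\begin{teoInt}\label{teo:main}
{\sl Let $G$ be a group and $R$ a nonzero commutative unital ring. Then $t_L(RG)=t^L(RG)$.}
\end{teoInt}

The known approach depends on the inclusion $A^{[m]}A^{[n]}\subseteq A^{[m+n-1]}$ for $m$ odd. It was proved by Sharma and Srivastava \cite{SS} when $6$ is invertible, and by Deryabina and Krasilnikov \cite{DK} when $3$ is invertible. It is false in characteristic $3$ \cite{Kr}. It is also false when $m$ and $n$ are both even. This is the difficulty in characteristic $2$, where commutators of even length cannot be grouped into squares.

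In their study of even Artin groups \cite{ELM}, Escart\'in Ferrer, Leoni and Mart\'inez P\'erez read group relations through the augmentation filtration, that is, through the $p$-Zassenhaus series
$$\gamma_n^{[p]}(G)=\prod_{jp^i\geq n}\gamma_j(G)^{p^i}.$$
There, a single commutator with $s^{p^t}$ becomes a Lie commutator iterated $p^t$ times. A similar conversion holds for the action of $G$ on its group ring by conjugation. One conjugation by an element of depth $n$ in the augmentation filtration is then worth $n$ Lie commutators, so long Lie commutators can be built without multiplying Lie ideals.

A first consequence concerns the {\sl Lie dimension subgroups}
$$D_{[n]}(G)=G\cap(1+FG^{[n]}),\qquad D_{(n)}(G)=G\cap(1+FG^{(n)}).$$
Their equality was known for $p>3$ \cite{BP,Riley}. We write $(x,y)=x^{-1}y^{-1}xy$ for group commutators.

\begin{teoInt}\label{teo:dim}
{\sl Let $F$ be a field of characteristic $p>0$ and $G$ a group. For every $n\geq1$,
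$$D_{[n+1]}(G)=D_{(n+1)}(G)=\big(\gamma_n^{[p]}(G),G\big).$$}
\end{teoInt}

The nilpotency class of the unit group was studied at length by Shalev (see \cite{Shalev}). Theorems \ref{teo:main} and \ref{teo:dim} extend its determination to the two remaining primes.

\begin{teoInt}\label{teo:units}
{\sl Let $F$ be a field of characteristic $p$ and $G$ a finite $p$-group. Put $K_m=(\gamma_m^{[p]}(G),G)$ and $p^{d_m}=|K_m:K_{m+1}|$. Then the unit group of $FG$ has nilpotency class
$$1+(p-1)\sum_{m\geq1}m\,d_m .$$}
\end{teoInt}

The same problem arises for the restricted enveloping algebra $u(\g)$ of a restricted Lie algebra. Riley and Shalev \cite{RS2} proved the equality of the indices for $p>3$. We remove this restriction too.

\begin{teoInt}\label{teo:lie}
{\sl Let $\g$ be a restricted Lie algebra over a field of characteristic $p>0$. Then $t_L(u(\g))=t^L(u(\g))$.}
\end{teoInt}

Section \ref{sec:conj} treats the conjugation action and proves Theorem \ref{teo:dim}. In Section \ref{sec:leading} we develop a calculus of leading terms and prove two lemmas on generators. These are combined in Section \ref{sec:main} to prove Theorems \ref{teo:main} and \ref{teo:units}. The last section contains the proof of Theorem \ref{teo:lie}.

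\section{The $p$-Zassenhaus series and Lie commutators}\label{sec:conj}

Iterated brackets are left-normed unless displayed otherwise. We write $\gamma_j=\gamma_j(G)$ and $G'=\gamma_2$. Let $A=RG$, with augmentation ideal $\omega$. Conjugation $a^g=g^{-1}ag$ extends linearly to a right action of $A$ on itself:
$$a^{\alpha}=\sum r_g\,a^g\qquad\text{for }\alpha=\sum r_gg .$$
Thus $a^{w-1}=a^w-a$. Recall that $[\Lambda_m,\Lambda_n]\subseteq\Lambda_{m+n}$, and that $w-1\in\omega^n$ for $w\in\gamma_n$. If $R$ has characteristic $p$, then $w-1\in\omega^n$ for every $w\in\gamma_n^{[p]}(G)$, because $w^{p^i}-1=(w-1)^{p^i}$.

The following lemma is a form of the classical argument for a group stabilizing a series. It recovers, for group elements, the inclusion $\gamma_n\subseteq 1+A^{[n]}$ of Gupta and Levin \cite{GL}. For us it is essential that the conclusion concerns $\Lambda_n$ itself and not just the ideal it generates.

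\begin{lemma}\label{lem:conj}
If $a\in\Lambda_m$ and $\alpha\in\omega^n$, then $a^\alpha\in\Lambda_{m+n}$.
\end{lemma}

\begin{proof}
It suffices to treat $n=1$ and $\alpha=g-1$. For any $a\in A$ we have $a^g-a=[g^{-1}a,g]\in\Lambda_2$. Hence
$$[a_1,\dots,a_m]^g-[a_1,\dots,a_m]=\sum_{i=1}^m[a_1^g,\dots,a_{i-1}^g,\,a_i^g-a_i,\,a_{i+1},\dots,a_m]\in\Lambda_{m+1}.\qedhere$$
\end{proof}

We will use the known description of the upper series.

\begin{theorem}[\cite{PS}; see also {\cite[Chapter IV]{Passi}} and \cite{Shalev}]\label{teo:PS}
Let $F$ be a field of characteristic $p>0$. For $n\geq1$,
$$D_{(n+1)}(G)=\prod_{jp^i\geq n}\gamma_{j+1}^{\,p^i}.$$
If $G$ is a finite $p$-group and $p^{d_m}=|D_{(m+1)}(G):D_{(m+2)}(G)|$, then $t^L(FG)=2+(p-1)\sum_{m\geq 1}m\,d_m$.
\end{theorem}

\noindent{\sl Proof of Theorem \ref{teo:dim}.}
Put $K=(\gamma_n^{[p]}(G),G)$. For $g\in G$ and $w\in\gamma_n^{[p]}(G)$, Lemma \ref{lem:conj} gives
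$$(g,w)-1=g^{-1}g^{w-1}\in FG^{[n+1]}.$$
So $K\leq D_{[n+1]}(G)\leq D_{(n+1)}(G)$. By Theorem \ref{teo:PS}, it remains to show that $\gamma_{j+1}^{\,q}\leq K$ whenever $q=p^i$ and $jq\geq n$. Passing to $G/K$, we may assume that $\gamma_n^{[p]}(G)$ is central, and we must show that $\gamma_{j+1}^{\,q}=1$. This is clear for $j\geq n$, and we use downward induction on $j$.

The Hall--Petresco formula \cite[III.9.4]{Huppert} implies that, for $Y=\langle x,y\rangle$,
$$(xy)^q\equiv x^qy^q\quad\text{modulo}\quad\gamma_2(Y)^q\prod_{r=1}^i\gamma_{p^r}(Y)^{q/p^r}.$$
If $x\in\gamma_j$ and $y\in\gamma_{j+1}$, then $\gamma_k(Y)\leq\gamma_{kj+1}$ for $k\geq2$. By induction the modulus is trivial, so $(xy)^q=x^qy^q$.

Now take $y=(x,g)$. Since $x^q$ is central, $x^q=(x^g)^q=x^q(x,g)^q$, so $(x,g)^q=1$. These commutators generate $\gamma_{j+1}$, and we have just seen that taking $q$-th powers is a homomorphism on $\gamma_{j+1}$. Hence $\gamma_{j+1}^{\,q}=1$.\qed

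\section{Leading terms and generators}\label{sec:leading}

\subsection{Types}\label{sec:types}

A {\sl type} is a finite formal sum $\tau=\sum_{j\geq2}n_je_j$ with integers $n_j\geq0$. Its {\sl weight} is $|\tau|=\sum(j-1)n_j$. We order types first by weight. Among types of equal weight, the larger one is the one with the larger coefficient at the largest index where they differ. This total order is compatible with addition, and $ne_2$ is the smallest type of weight $n$. For $j,l\geq2$ and $k\geq1$ we have
\begin{equation}\label{eq:types}
e_{j+k}>e_j+e_{k+1},\qquad e_{j+l}>e_j+e_l+e_2,
\end{equation}
since in each case both sides have the same weight.

A {\sl product of type $\tau$} is an expression $(y_1-1)\cdots(y_s-1)\in RG'$ with $y_t\in\gamma_{j_t}$ and $e_{j_1}+\dots+e_{j_s}=\tau$. The indices $j_t$ are part of the data, and we call $j_t$ the {\sl level} of the factor $y_t-1$. The empty product has type $0$.

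Let $J_\tau$ be the $R$-span of the products of type $\geq\tau$, and $J_\tau^+$ the span of those of type $>\tau$. These are $G$-invariant ideals of $RG'$, and
$$J_\tau J_\sigma\subseteq J_{\tau+\sigma},\qquad J^+_\tau J_\sigma+J_\tau J^+_\sigma\subseteq J^+_{\tau+\sigma}.$$

Let $L=\bigoplus_{j\geq1}L_j$, with $L_j=\gamma_j/\gamma_{j+1}$, be the Lie ring of $G$. The identity $yy'-1=(y-1)+(y'-1)+(y-1)(y'-1)$ shows that, for $j\geq 2$, the map $y\mapsto y-1$ induces an additive map $L_j\to J_{e_j}/J_{e_j}^+$.

\begin{lemma}\label{lem:estimates}
Let $u\in J_\tau$, $u'\in J_\sigma$ and $w\in\gamma_k$ with $k\geq1$. Then
$$u^w-u\in J^+_{\tau+e_{k+1}},\qquad uu'-u'u\in J^+_{\tau+\sigma+e_2}.$$
\end{lemma}

\begin{proof}
For $y\in\gamma_j$ and $y'\in\gamma_l$ we have
$$y^w-y=y\big((y,w)-1\big)\in J_{e_{j+k}},\qquad yy'-y'y=y'y\big((y,y')-1\big)\in J_{e_{j+l}}.$$
By (\ref{eq:types}), this proves the lemma when $u$ and $u'$ are single factors. For products, expand $u^w-u$ as a telescoping sum and $uu'-u'u$ by the Leibniz rule. The general case follows by linearity.
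\end{proof}

In particular, modulo $J_\tau^+$, a product of type $\tau$ does not depend on the order of its factors, and it is additive in the class of each $y_t$ in $L_{j_t}$.

Let $x$ be a product of type $\tau$ and let $g\in G$. We say that $a\in RG$ has {\sl leading term} $xg$ if $a\in(x+J_\tau^+)g$. This condition depends on $g$ only through the coset $G'g$. We allow $x\in J_\tau^+$.

\begin{lemma}\label{lem:leading}
Let $a,a'\in RG$ have leading terms $xg$ and $x'g'$, of types $\tau$ and $\sigma$.
\begin{itemize}
\item[i)] If $w\in\gamma_k$, then $a^{w-1}$ has leading term $x\big((g,w)-1\big)g$, of type $\tau+e_{k+1}$.
\item[ii)] The bracket $[a,a']$ has leading term $xx'\big((g,g')-1\big)gg'$, of type $\tau+\sigma+e_2$.
\end{itemize}
Moreover, $[J_\tau g,J_\sigma g']\subseteq J_{\tau+\sigma+e_2}\,gg'$.
\end{lemma}

\begin{proof}
Write $a=ug$ and $a'=u'g'$, with $u\in J_\tau$ and $u'\in J_\sigma$.

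For i), we have $g^w=zg$ with $z\equiv(g,w)$ modulo $\gamma_{k+2}$. Therefore
$$a^w-a=\big((u^w-u)z+u(z-1)\big)g,$$
and Lemma \ref{lem:estimates} applies.

For ii), we have $gg'=zg'g$ with $z\equiv(g,g')$ modulo $\gamma_3$. Therefore
$$[a,a']=\big(u\,(u')^{g^{-1}}z-u'\,u^{(g')^{-1}}\big)g'g .$$
By Lemma \ref{lem:estimates}, the coefficient of $g'g$ is congruent to $uu'(z-1)$ modulo $J^+_{\tau+\sigma+e_2}$. This proves ii). The same computation proves the last assertion.
\end{proof}

\subsection{Paths}

Part ii) of Lemma \ref{lem:leading} shows that an iterated bracket of group elements contributes commutators of consecutive partial products. We need these commutators to be independent, also over $\F_2$.

\begin{lemma}\label{lem:path}
Let $V$ and $C$ be vector spaces over a field $K$, with $1\leq r=\dim C<\infty$. Let $b:V\times V\to C$ be an alternating bilinear map whose values span $C$. Then there are $h_0,\dots,h_r\in V$ such that
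$$b(h_0,h_1),\ b(h_1,h_2),\ \dots,\ b(h_{r-1},h_r)$$
is a basis of $C$.
\end{lemma}

\begin{proof}
We may assume that $V$ is finite dimensional. Suppose first that $K$ is infinite. We show by induction on $r$ that $h_0$ can be any vector with $b(h_0,V)\neq0$. The case $r=1$ is clear.

Let $r\geq2$, and choose independent values $b(x,y)$ and $b(x',y')$. We claim that $\dim b(h,V)\geq2$ for some $h$. Otherwise $b(x,y')\in b(x,V)\cap b(y',V)=0$, and likewise $b(x',y)=0$. But then $b(x+x',V)$ contains both chosen values, a contradiction.

Thus $b(h_0,h)\neq0$ and $\dim b(h,V)\geq2$ are nonempty Zariski open conditions on $h$. Choose $h_1$ satisfying both. The image of $b(h_1,V)$ in $C/Kb(h_0,h_1)$ is nonzero, so induction applies to this quotient, starting at $h_1$.

Now let $K$ be arbitrary. By the infinite case, the determinant of the $r$ vectors $b(h_{i-1},h_i)$ is a nonzero polynomial in the coordinates of the $h_i$. It is homogeneous of degree $1$ or $2$ in each $h_i$. A nonzero linear or quadratic form, with coefficients in any commutative ring, is nonzero at a basis vector or at a sum of two basis vectors. Specializing the $h_i$ one at a time gives a solution over $K$.
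\end{proof}

\begin{lemma}\label{lem:gen}
Let $L=\bigoplus_{j\geq1}L_j$ be a graded Lie ring generated by $L_1$. If $H\leq L_1$ satisfies $[H,H]=L_2$, then $L_j=[H,L_{j-1}]$ for every $j\geq2$.
\end{lemma}

\begin{proof}
The case $j=2$ is clear. By induction and the Jacobi identity,
$$L_{j+1}=[L_1,[H,L_{j-1}]]\subseteq[H,L_j]+[L_2,L_{j-1}].$$
Finally, $[L_2,L_{j-1}]=[[H,H],L_{j-1}]\subseteq[H,L_j]$.
\end{proof}

\section{Lie nilpotent group rings and their units}\label{sec:main}

We recall the criterion for Lie nilpotence.

\begin{theorem}[\cite{PPS}]\label{teo:PPS}
Let $F$ be a field and $G$ a nonabelian group. Then $t_L(FG)<\infty$ if and only if $F$ has characteristic $p>0$, $G$ is nilpotent and $G'$ is a finite $p$-group.
\end{theorem}

\noindent{\sl Proof of Theorem \ref{teo:main}.}
Put $A=RG$. We may assume that $G$ is nonabelian and $t_L(A)<\infty$. Apply Theorem \ref{teo:PPS} to the fraction field of $R/\mathfrak p$ for every prime ideal $\mathfrak p$. We find that $G$ is nilpotent, that $G'$ is a finite $p$-group for a prime $p$, and that $p$ lies in every $\mathfrak p$. So $p$ is nilpotent in $R$, and the augmentation ideal of $RG'$ is nilpotent.

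It follows that only finitely many types admit a nonzero product. Let $\nu$ be the largest of them and put $N=|\nu|$. Then $J_\nu^+=0$, so $J_\nu$ is annihilated by the augmentation ideal of $RG'$. Therefore
\begin{equation}\label{eq:socle}
J_\nu\subseteq R\sum_{y\in G'}y .
\end{equation}
By the last assertion of Lemma \ref{lem:leading} and induction, $A^{(n+1)}\subseteq J_{ne_2}A$ for all $n\geq 0$. Since $J_{(N+1)e_2}=0$, we get $t^L(A)\leq N+2$. It now suffices to find a nonzero element of $\Lambda_{N+1}$, for then $t_L(A)\geq N+2$.

\smallskip
{\sl Step 1: the entries.} Apply Lemma \ref{lem:path} to the bracket $L_1/pL_1\times L_1/pL_1\to L_2/pL_2$. We obtain $h_0,\dots,h_r\in G$. Put
$$g_0=h_0,\qquad g_i=h_{i-1}^{-1}h_i,\qquad c_i=(h_{i-1},g_i)\qquad(1\leq i\leq r).$$
Since $c_i\equiv(h_{i-1},h_i)$ modulo $\gamma_3$, the $c_i$ give a basis of $L_2/pL_2$. So they form a minimal generating set of the finite $p$-group $L_2$. By Lemma \ref{lem:gen}, each $L_j$ with $j\geq2$ is generated by the classes of the commutators $(g_i,w)$, where $0\leq i\leq r$ and $w\in\gamma_{j-1}$.

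\smallskip
{\sl Step 2: the target.} As $J_\nu^+=0$, products of type $\nu$ are symmetric and additive in their factors. So there is a nonzero product $\mu$ of type $\nu$ with the following properties. Every factor of level $2$ is one of the $c_i-1$. Every factor of level $j\geq3$ has the form $(g_i,w)-1$ with $w\in\gamma_{j-1}$.

Each $c_i-1$ occurs in $\mu$ as a factor of level $2$. Otherwise $\mu$ would be supported on the proper subgroup of $G'$ generated by $\gamma_3$ and the other $c_l$, contradicting (\ref{eq:socle}).

Set aside one copy of each $c_i-1$. Replace any further copy by $c_i^{-1}-1=(g_i,h_{i-1})-1$, which changes only the sign of $\mu$. We obtain
$$0\neq\pm\mu=\prod_{i=1}^r(c_i-1)\cdot\prod_{i=0}^r\prod_{t=1}^{s_i}\big((g_i,w_{it})-1\big),$$
where $w_{it}\in\gamma_{k_{it}}$ and the corresponding factor has level $k_{it}+1$. Put $m_i=\sum_tk_{it}$. Comparing weights gives $r+m_0+\dots+m_r=N$.

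\smallskip
{\sl Step 3: the commutator.} Define
$$x_i=g_i^{\,(w_{i1}-1)\cdots(w_{is_i}-1)},\qquad z=[x_0,x_1,\dots,x_r].$$
The exponent of $g_i$ lies in $\omega^{m_i}$, so $x_i\in\Lambda_{1+m_i}$ by Lemma \ref{lem:conj}. Hence $z\in\Lambda_{N+1}$.

By Lemma \ref{lem:leading} i), $x_i$ has leading term $\prod_t\big((g_i,w_{it})-1\big)\,g_i$. Now apply Lemma \ref{lem:leading} ii) repeatedly. Since $g_0\cdots g_{i-1}=h_{i-1}$, the bracket with $x_i$ contributes the additional factor $(h_{i-1},g_i)-1=c_i-1$. So $z$ has leading term $\pm\mu h_r$, of type $\nu$. As $J_\nu^+=0$, we conclude that $z=\pm\mu h_r\neq0$.\qed

\bigskip

\noindent{\sl Proof of Theorem \ref{teo:units}.}
The ideal $\omega$ is nilpotent, and the unit group of $FG$ is $F^\times\times(1+\omega)$. Du's theorem \cite{Du} says that the adjoint group and the Lie ring of a Jacobson radical ring have the same upper central series. Since $FG=F\oplus\omega$, the class of the unit group is $t_L(FG)-1$. By Theorem \ref{teo:main} this equals $t^L(FG)-1$. Theorems \ref{teo:PS} and \ref{teo:dim} give the formula.\qed

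\begin{remark}
Let $q=p^t$ and $G=C_p\wr C_q$. This is a finite quotient of the group $\langle a,s\mid(s^q,a)=1\rangle$, the dihedral Artin group of label $2q$ considered in \cite{ELM}. Here $G'$ is elementary abelian and $K_m=\gamma_{m+1}$. So $d_m=1$ for $1\leq m<q$, and $d_m=0$ otherwise. The unit group of $FG$ therefore has class $1+(p-1)\binom q2$ for every prime $p$.
\end{remark}

\section{Restricted enveloping algebras}\label{sec:lie}

In $u(\g)$ there is no group basis to conjugate. We replace Lemma \ref{lem:conj} by substitutions in an associated Poisson algebra. Odd and even characteristic need separate arguments.

\subsection{The graded Poisson algebra}

Put $A=u(\g)$, and let $F$ be the ground field. We may assume that $\g$ is nonabelian and $t_L(A)<\infty$. By a theorem of Riley and Shalev \cite{RS1}, $\g$ is then nilpotent, and $[\g,\g]$ is finite dimensional and $p$-nilpotent.

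Let $\dd_0=\g$. For $n\geq1$, let $\dd_n$ be the span of the elements $y^{[p]^i}$ with $y\in\gamma_j(\g)$ and $(j-1)p^i\geq n$. Then $\dd_1$ is finite dimensional and $\dd_n=0$ for large $n$. The axioms of a restricted Lie algebra give
$$[\dd_m,\dd_n]\subseteq\dd_{m+n+1},\qquad \dd_n^{[p]}\subseteq\dd_{pn}.$$

Choose an ordered basis of $\g$ adapted to this filtration. Let $A_n$ be the span of the Poincar\'e--Birkhoff--Witt monomials of total weight at least $n$. Straightening shows that $A_mA_n\subseteq A_{m+n}$ and $[A_m,A_n]\subseteq A_{m+n+1}$. So $P=\bigoplus_{n\geq0}A_n/A_{n+1}$ is a commutative Poisson algebra, whose bracket $\{\,,\}$ raises weight by $1$. As an algebra,
$$P=P_0\otimes u(\LL),\qquad P_0=u(V),\qquad V=\g/\dd_1,\qquad \LL=\bigoplus_{n\geq1}\dd_n/\dd_{n+1},$$
where $V$ and $\LL$ are regarded as abelian restricted Lie algebras.

Let $N$ be the top weight of $u(\LL)$. The component of weight $N$ is spanned by $\prod b^{p-1}$, where $b$ runs through a homogeneous basis of $\LL$. Since $A^{(n+1)}\subseteq A_n$, we have $t^L(A)\leq N+2$.

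Let $B=\bigoplus B_n$ be the Lie subalgebra of $P$ generated by $P_0$. Thus $B_n$ is spanned by the brackets with $n+1$ entries in $P_0$. If $B_N\neq0$, then $\Lambda_{N+1}\neq0$ in $A$. So it is enough to prove that $B_N\neq0$.

In this section, $L_j\subseteq P_{j-1}$ denotes the image of $\gamma_j(\g)$. Then $L_1=V$ and $L_{j+1}=\{L_j,V\}$. The space $\LL$ is spanned by the $p^i$-th powers ($i\geq0$) of the elements of the $L_j$ with $j\geq2$. Its component of weight $1$ is $L_2\neq0$.

\subsection{Odd characteristic}

\begin{lemma}\label{lem:odd}
If $p$ is odd, then $B_N\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}, there are $h_0,\dots,h_r\in V$ such that the $c_i=\{h_{i-1},h_i\}$ form a basis of $L_2$. Give a factor from $L_j$ the type $e_j$. Choose a nonzero product $\mu$ of elements of the $L_j$ ($j\geq2$) of the largest possible type. It has weight $N$.

By Lemma \ref{lem:gen}, we may assume that the factors from $L_2$ are among the $c_i$. We may also assume that each factor from $L_j$, $j\geq3$, is $\{h_i,w\}$, where $w$ is a bracket of $j-1$ elements of $V$.

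Each $c_i$ occurs at least $p-1\geq2$ times. Indeed, the other $c_l$ and the components of $\LL$ of weight at least $2$ span a restricted subalgebra, and its enveloping algebra has top weight $N-(p-1)$. So, up to sign,
$$\mu=c_1^2\cdots c_r^2\,\ell_1\cdots\ell_s ,$$
where the $\ell_t$ have nondecreasing weights and each has the form $\{h_i,w\}$.

Let $I_j$ be the ideal of $P$ generated by the $L_k$ with $k>j$. It is a Poisson ideal, and $L_j$ is Poisson central modulo $I_j$. The maximality of the type of $\mu$ gives the following fact.
\begin{itemize}
\item[$(*)$] If $\mu'$ is a subproduct of $\mu$ containing all its factors of level greater than $j$, then $\mu'I_j\cap P_N=0$.
\end{itemize}

Start with the one-entry bracket $h_0$. For $i=1,\dots,r$, replace an entry $h_{i-1}$ by
$$\{h_{i-1},\{h_i,h_{i-1}^2h_i\}\}\equiv-2h_{i-1}c_i^2\pmod{I_2}.$$
Each replacement multiplies the value by $-2c_i^2$ modulo $I_2$. We obtain a bracket $\beta_0$ of elements of $P_0$ that has all of $h_0,\dots,h_r$ among its entries. By $(*)$,
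$$\beta_0\,\ell_1\cdots\ell_s=(-2)^rh_0\mu\neq0 .$$

Suppose that $\beta_{t-1}$ has been constructed as a sum of brackets, each having all the $h_i$ among its entries. Write $\ell_t=\{h,w\}\in L_j$, where $h$ is one of the $h_i$ and $w=\{v_1,\dots,v_{j-1}\}$. A direct check shows that $a\mapsto h\{h,a\}$ is a derivation of the Poisson bracket. Since $h\{h,v\}=\{h,hv\}$, we get
$$h\ell_t=\sum_{m=1}^{j-1}\{v_1,\dots,\{h,hv_m\},\dots,v_{j-1}\}.$$
Every summand is a bracket of elements of $P_0$ with $h$ as an entry.

In each bracket of $\beta_{t-1}$, substitute this sum for one entry $h$. The result $\beta_t$ is again a sum of brackets having all the $h_i$ as entries, and $\beta_t\equiv\ell_t\beta_{t-1}$ modulo $I_j$. By $(*)$,
$$\beta_t\,\ell_{t+1}\cdots\ell_s=\beta_{t-1}\,\ell_t\cdots\ell_s .$$
Hence $\beta_s=(-2)^rh_0\mu$ is a nonzero element of $B_N$.
\end{proof}

\subsection{Characteristic two}

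Let $E$ be the associative subalgebra of $P$ generated by the $B_n$ with $n$ even. The next lemma is a Poisson analogue of a theorem of Bapat and Jordan \cite{BJ}. We include a proof, since we need it in characteristic $2$.

\begin{lemma}\label{lem:E}
If $p\neq3$, then $\{E,E\}\subseteq B$ and $\{B,E\}\subseteq B$.
\end{lemma}

\begin{proof}
We first work in the free Poisson algebra on $a,b,c,f,g$. Write $\equiv$ for congruence modulo the Lie subalgebra generated by the polynomials in these variables. We use the identity
\begin{equation}\label{eq:cyclic}
\{xy,z\}=\{x,yz\}+\{y,xz\}.
\end{equation}

Modulo this subalgebra, $\{f\{a,b\},c\}$ is skew-symmetric in all four variables. For the pair $a,b$ this is clear. For $f,a$ it follows from $f\{a,b\}+a\{f,b\}=\{fa,b\}$. For $f,c$ it follows from (\ref{eq:cyclic}). Hence $\Theta(f,a,b,c;g)=\{f\{a,b\},c,g\}$ is skew-symmetric in its first four variables, modulo the same subalgebra.

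Put $\psi=\{f\{a,b,c\},g\}$. By the Leibniz rule,
$$\psi=\Theta(f,a,b,c;g)-\{\{a,b\}\{f,c\},g\}.$$
Expanding the last term by (\ref{eq:cyclic}) and the Jacobi identity gives
$$\psi\equiv\Theta(f,a,b,c;g)-\Theta(g,a,b,c;f)+\Theta(g,f,a,b;c)+\Theta(g,f,b,c;a)+\Theta(g,f,c,a;b).$$
Up to congruence, the right side is invariant under cyclic permutations of $a,b,c$. The Jacobi identity then yields $3\psi\equiv0$. Taking multilinear components, we see that $\psi$ is a linear combination of brackets with four entries. In each of them, one entry is the product of two of the variables and the other entries are the remaining three.

We now prove by induction on $n$ that $\{E_i,E_j\}\subseteq B$ whenever $i+j\leq n$. This statement implies that $\{B,E_i\}\subseteq B$ for $i\leq n$, because bracketing with an element of $E_i$ is a derivation that sends $P_0$ into $B$.

The case $n=0$ is clear. For $n>0$, it suffices to consider $\{f\{a,b,c\},g\}$, where $f,g\in E$, the element $a\in B$ has even weight, and $b,c\in P_0$. By the previous paragraph, this is a combination of brackets of four elements of $E$ whose weights add up to at most $n-2$. These lie in $B$ by induction.
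\end{proof}

\begin{lemma}\label{lem:two}
If $p=2$, then $B_N\neq0$.
\end{lemma}

\begin{proof}
Put $X=\bigoplus_{j\text{ odd}}L_j\subseteq E$ and $Y=\bigoplus_{j\text{ even}}L_j$. Squares have even weight, so $Y$ is the part of $\LL$ of odd weight.

Let $\LL^+$ be the part of $\LL$ of even weight. We claim that $\LL^+\subseteq E$. For homogeneous $x,x'\in X$, Lemma \ref{lem:E} gives
$$\{x,x'\}^2=\{x,xx',x'\}-x\{x,x',x'\}\in E .$$
Squaring is additive and $Y=\{X,X\}$, so the claim follows.

Let $e\in E$ be the product of a homogeneous basis of $\LL^+$. Then $e\LL^+=0$. The quotient of $u(\LL)$ by the ideal generated by $\LL^+$ is the exterior algebra on $Y$. So the product of $e$ with all the members of any basis of $Y$ is a nonzero element of weight $N$.

By Lemma \ref{lem:path}, there are $x_0,\dots,x_r\in X$ such that the $c_i=\{x_{i-1},x_i\}$ form a basis of $Y$. For $x\in X$ put $\delta_x(a)=x\{x,a\}$. This is a derivation of both the product and the bracket. For $f\in P_0$ we have $\delta_x(f)=\{x,xf\}\in B$ by Lemma \ref{lem:E}. Therefore $\delta_x(B)\subseteq B$, and
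$$y=\delta_{x_{r-1}}\cdots\delta_{x_1}(x_0)\in B .$$

Let $I$ be the ideal of $P$ generated by $X$. We have $\{x,I^2\}\subseteq I$, so $\delta_x(I^2)\subseteq I^2$. Also $\{x,Y\}\subseteq X$. By induction,
$$y\equiv x_{r-1}c_1\cdots c_{r-1}\pmod{I^2},\qquad\text{and so}\qquad \{y,x_r\}\equiv c_1\cdots c_r\pmod I .$$
The augmentation of $P_0$ induces a graded map $P\to u(\LL)$ that kills $eI$. It sends $e\{y,x_r\}$ to $ec_1\cdots c_r\neq0$. So $e\{y,x_r\}$ has a nonzero component of weight $N$.

By Lemma \ref{lem:E}, $\{y,x_r\}$ is a sum of terms $\{b,f\}$ with $b\in B$ and $f\in P_0$. For each such term,
$$e\{b,f\}=\{b,fe\}-f\{b,e\}\in P_0B .$$
Hence $P_0B_N\neq0$.
\end{proof}

Lemmas \ref{lem:odd} and \ref{lem:two} give $t_L(A)\geq N+2\geq t^L(A)$, and Theorem \ref{teo:lie} follows.

\begin{thebibliography}{99}

\bibitem{BJ} A. Bapat and D. Jordan, Lower central series of free algebras in symmetric tensor categories, J. Algebra 373 (2013).

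\bibitem{BP} A. K. Bhandari and I. B. S. Passi, Lie-nilpotency indices of group algebras, Bull. London Math. Soc. 24 (1992).

\bibitem{BK} A. A. Bovdi and J. Kurdics, Lie properties of the group algebra and the nilpotency class of the group of units, J. Algebra 212 (1999).

\bibitem{BJS} V. Bovdi, T. Juh\'asz and E. Spinelli, Modular group algebras with almost maximal Lie nilpotency indices, Algebr. Represent. Theory 9 (2006).

\bibitem{BS} V. Bovdi and E. Spinelli, Modular group algebras with maximal Lie nilpotency indices, Publ. Math. Debrecen 65 (2004).

\bibitem{DK} G. Deryabina and A. Krasilnikov, On some products of commutators in an associative ring, Internat. J. Algebra Comput. 29 (2019).

\bibitem{Du} X. Du, The centers of a radical ring, Canad. Math. Bull. 35 (1992).

\bibitem{ELM} M. Escart\'in Ferrer, G. Leoni and C. Mart\'inez P\'erez, Cohomology rings and $p$-local behavior of even Artin groups, arXiv:2606.30558.

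\bibitem{GL} N. Gupta and F. Levin, On the Lie ideals of a ring, J. Algebra 81 (1983).

\bibitem{Huppert} B. Huppert, Endliche Gruppen I, Springer, 1967.

\bibitem{Kr} A. Krasilnikov, The additive group of a Lie nilpotent associative ring, J. Algebra 392 (2013).

\bibitem{Passi} I. B. S. Passi, Group rings and their augmentation ideals, Lecture Notes in Math. 715, Springer, 1979.

\bibitem{PPS} I. B. S. Passi, D. S. Passman and S. K. Sehgal, Lie solvable group rings, Canad. J. Math. 25 (1973).

\bibitem{PS} I. B. S. Passi and S. K. Sehgal, Lie dimension subgroups, Comm. Algebra 3 (1975).

\bibitem{Riley} D. M. Riley, Restricted Lie dimension subgroups, Comm. Algebra 19 (1991).

\bibitem{RS1} D. M. Riley and A. Shalev, The Lie structure of enveloping algebras, J. Algebra 162 (1993).

\bibitem{RS2} D. M. Riley and A. Shalev, Restricted Lie algebras and their envelopes, Canad. J. Math. 47 (1995).

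\bibitem{Shalev} A. Shalev, The nilpotency class of the unit group of a modular group algebra III, Arch. Math. 60 (1993).

\bibitem{SS} R. K. Sharma and J. B. Srivastava, Lie ideals in group rings, J. Pure Appl. Algebra 63 (1990).

\end{thebibliography}

\end{document}
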